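\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\vu}{{\bf u}}
\newcommand{\ve}{{\bf e}}

\begin{document}
\title{A Short Construction of Non-Planar Boussinesq Fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berestycki, Constantin and Ryzhik
that the reactive Boussinesq system in a non-vertical strip with stress-free
walls has a non-planar traveling front at every positive Rayleigh number. A new
choice of the approximating problem removes the degree argument and all decay
estimates ahead of the front. The proof also gives an explicit lower bound on
the speed, independent of the Rayleigh number, and a weaker sufficient
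condition for complete burning.
\end{abstract}

\section{Introduction}

Traveling fronts entered the theory of reaction-diffusion equations with the
papers of Fisher \cite{Fisher} and of Kolmogorov, Petrovskii and Piskunov
\cite{KPP}. They persist when the reactant is carried by a given flow: there
are curved fronts in shear flows \cite{BLL,BN} and pulsating fronts in
periodic flows \cite{BH,X}.

In a flame, however, the hot fluid is lighter than the cold one, and the front
creates a flow of its own. The Boussinesq approximation models this by a
buoyancy force in the Navier-Stokes equations. In a vertical strip the coupled
system has planar fronts, whose stability depends on the Rayleigh number
\cite{CKR,TV}. In any other strip a front has to be curved. This was noticed by
Belk, Kazmierczak and Volpert \cite{BKV}, who found such fronts at small
Rayleigh numbers. Berestycki, Constantin and Ryzhik \cite{BCR} then constructed
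them at all Rayleigh numbers. Their method has been adapted to no-slip walls
\cite{CLR}, to higher dimensions \cite{Le,LM} and to periodic channels
\cite{He}. Our aim is a simpler proof of the existence theorem of \cite{BCR}.

We use non-dimensional variables in which the strip is
$D=\Rm_x\times(0,\lambda)_z$. In the frame of a front moving with speed $c$,
the temperature $T$, the flow $\vu=(v,w)$ and the pressure $p$ solve
\begin{equation}\label{system}
\begin{gathered}
-cT_x+\vu\cdot\nabla T=\Delta T+f(T),\\
-c\vu_x+\vu\cdot\nabla\vu-\sigma\Delta\vu+\nabla p=\rho T\hat\ve,
\qquad \nabla\cdot\vu=0.
\end{gathered}
\end{equation}
Here $\sigma>0$ and $\rho>0$ are the Prandtl and Rayleigh numbers. The unit
vector $\hat\ve=(e_1,e_2)$ has $e_2\ne0$, which says that the strip is not
vertical. The reaction rate $f$ is Lipschitz and has an ignition temperature
$\theta_0\in(0,1)$:
\begin{equation}\label{ignition}
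f>0\ \hbox{ on }(\theta_0,1),\qquad f=0\ \hbox{ elsewhere.}
\end{equation}
With $\omega=w_x-v_z$ the vorticity, the conditions on the walls and at
infinity are
\begin{gather}
T_z=w=\omega=0\ \hbox{ at }z=0,\lambda,\label{walls}\\
T\to T_-\ \hbox{ as }x\to-\infty,\qquad T\to0\ \hbox{ as }x\to+\infty,\qquad
\vu,\omega\to0\ \hbox{ as }|x|\to\infty.\label{ends}
\end{gather}
The limits are uniform in $z$, and the constant $T_-$ is one of the unknowns.

\begin{thm}\label{thm-main}
For all $\lambda,\sigma,\rho>0$ the problem (\ref{system})--(\ref{ends}) has a
solution with $0\le T\le1$, $T_z\not\equiv0$, $\vu\not\equiv0$,
$f(T)\not\equiv0$ and
\begin{equation}\label{cstar}
c\ge c_*:=4\int_0^1\sqrt{(1-s)f(s)}\,ds>0.
\end{equation}
It satisfies $\nabla T\in L^2(D)$, $\vu\in H^2(D)$ and
$T,\vu\in C^{2,\alpha}(\overline D)$ for all $\alpha\in(0,1)$. The left limit
$T_-$ lies in $(0,\theta_0]\cup\{1\}$, and it equals $1$ if
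\begin{equation}\label{small}
f(s)\le\frac{\pi^2}{4\lambda^2}(s-\theta_0)_+\qquad\hbox{for }0\le s\le1.
\end{equation}
\end{thm}
This contains Theorem 1.1 of \cite{BCR}, where $T_-=1$ is obtained under the
stronger assumption $f(s)\le(s-\theta_0)_+^2/\lambda^2$. We do not discuss the
results of \cite{BCR} on the Cauchy problem.

The earlier proofs \cite{BCR,CLR,Le,LM} restrict the temperature equation to
$|x|<a$, prescribe $T=1$ and $T=0$ at the two ends, and select $c$ by the
constraint $\max_{x\ge0}T=\theta_0$. This requires a homotopy, bounds for
speeds of either sign, and the computation of a degree. Moreover, an unknown
amount of heat escapes through the cold end. It has to be estimated before the
a priori bounds close \cite[Lemma 2.6]{BCR}. Six more lemmas, including a
uniform decay estimate for the flow, then show that in the limit $c>0$ and
$T\to0$ on the right \cite[Lemmas 3.1--3.6]{BCR}.

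We also truncate the strip, but make two changes. First, we let no heat cross
the cold end: $T_x+cT=0$ at $x=a$. The boundary term in the energy identity then
has a good sign, and the resulting inequality gives both
$\|\vu\|_\infty\le C\sqrt c$ and $c\ge c_*$. In addition, the heat flux through
every cross-section is known exactly, and the limits of $T$ at both ends can be
read off from it. Second, we impose no constraint and simply set
$c=K\max_{x\ge0}T$, with a large constant $K$. The speed is then a bounded
non-negative function of $T$, so the Schauder fixed point theorem applies
directly. The relation acts as a thermostat: upper and lower bounds on $c$ keep
$\max_{x\ge0}T$ between $c_*/K$ and $\theta_0$, and this holds the front in
place.

We know of no earlier use of this relation in the construction of fronts. Most
other ingredients are borrowed. The zero flux condition is classical for
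one-dimensional flames, see \cite{BNS}. The multiplier $1-T$, the bound of the
flow by $\|\nabla T\|_2$, the exponential barrier and the use of $\min_zT$ to
study $T_-$ come from \cite{BCR}, which in turn builds on \cite{CKR}. Our proof
of (\ref{cstar}) is a variant of an inequality between reaction and gradient
in \cite{CKOR}; without a flow, (\ref{cstar}) is a case of the variational bound
of Benguria and Depassier \cite{BD}. All of these steps are proved below. We
quote only textbook facts \cite{GT}: the Lax-Milgram lemma, the Sobolev and
Poincar\'e inequalities, compact embeddings, linear elliptic regularity, the
weak maximum principle and Schauder's theorem.

Section \ref{sec:finite} solves the truncated problem, and Section
\ref{sec:limit} deduces Theorem \ref{thm-main}.

\section{The problem in a finite rectangle}\label{sec:finite}

Let $D_a=(-a,a)\times(0,\lambda)$, with $a>a_0:=1+\ln(1/\theta_0)$. Constants
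denoted by $C$ do not depend on $a$. A vorticity $\omega\in H_0^1(D_a)$
determines a stream function and a flow by
\begin{equation}\label{stream}
\Delta\psi=\omega,\qquad \psi\in H_0^1(D_a),\qquad
\vu[\omega]=(-\psi_z,\psi_x).
\end{equation}
This flow is incompressible and tangent to $\partial D_a$. We consider the
equations
\begin{equation}\label{finite}
\begin{gathered}
-cT_x+\vu\cdot\nabla T=\Delta T+g,\qquad
-c\omega_x+\vu\cdot\nabla\omega-\sigma\Delta\omega=\rho(e_2T_x-e_1T_z),\\
T=1\hbox{ at }x=-a,\quad T_x+cT=0\hbox{ at }x=a,\quad
T_z=0\hbox{ at }z=0,\lambda,\quad \omega=0\hbox{ on }\partial D_a,
\end{gathered}
\end{equation}
which are linear for given $g$, $\vu$ and $c$, together with the relations
\begin{equation}\label{closure}
g=f(T),\qquad \vu=\vu[\omega],\qquad c=K\max_{x\ge0}T.
\end{equation}
If $T$, $g$ and $v$ are reflected evenly across the walls, and $w$ oddly, the
problem for $T$ is posed on the cylinder
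$Z_a=[-a,a]\times(\Rm/2\lambda{\mathbb Z})$, which has no corners. We always
apply regularity theory and the maximum principle to $T$ on $Z_a$, so the walls
count as interior points.

\begin{prop}\label{prop}
There are constants $K$ and $C$ such that, for each $a>a_0$, the problem
(\ref{finite})--(\ref{closure}) has a solution $T\in C^2(\overline D_a)$,
$\omega\in H_0^1(D_a)$ with $0\le T\le 1$ and
\begin{equation}\label{bounds}
c_*\le c\le K,\qquad \|\nabla T\|_{L^2(D_a)}+\|\psi\|_{H^3(D_a)}\le C.
\end{equation}
This solution has the following properties:
\begin{itemize}
\item[(i)] $T\le\theta_0$ for $x\ge0$, and $\max_zT(0,z)=c/K$;
\item[(ii)] $\min_zT(x,z)$ is a non-increasing function of $x$;
\item[(iii)] for every $x$,
\begin{equation}\label{flux}
\int_0^\lambda\big[T_x+(c-v)T\big](x,z)\,dz
=\int_x^0\!\!\int_0^\lambda f(T(s,z))\,dz\,ds.
\end{equation}
\end{itemize}
\end{prop}
{\bf Proof.} We first show that, for a suitable $K$, every solution with
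$0\le T\le1$ has these properties. Then we produce such a solution.

\medskip\noindent
{\bf Step 1. A priori bounds.} We need two linear estimates.

\begin{lemma}\label{lem-flow}
For $\omega\in H_0^1(D_a)$ and $0<\alpha<1$, the functions in (\ref{stream})
satisfy
\[
\|\psi\|_{H^3(D_a)}+\|\vu[\omega]\|_{C^{0,\alpha}(\overline D_a)}
\le C(\lambda,\alpha)\|\nabla\omega\|_2.
\]
\end{lemma}
{\bf Proof.} Write $\omega=\sum\omega_k\phi_k$, where the $\phi_k$ are the
normalized Dirichlet eigenfunctions, multiples of $\sin(k_1(x+a))\sin(k_2z)$.
Then $\psi=-\sum|k|^{-2}\omega_k\phi_k$. All frequencies have
$|k|\ge\pi/\lambda$, so Parseval's identity gives
\[
\|\psi\|_{H^3}^2\le C\sum(1+|k|^2)^3|k|^{-4}\omega_k^2
\le C\sum|k|^2\omega_k^2=C\|\nabla\omega\|_2^2.
\]
The H\"older bound follows from the embedding $H^2\subset C^{0,\alpha}$ on
rectangles of unit length.~$\Box$

\begin{lemma}\label{lem-linear}
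Let $c\ge0$, $g\in L^2(D_a)$ and $\vu=\vu[\zeta]$, with $\zeta\in H_0^1(D_a)$,
be given. Then (\ref{finite}) has a unique solution
$(T,\omega)\in H^2\times H_0^1$, and
\begin{equation}\label{energy}
\int_{D_a}\big[|\nabla T|^2+(1-T)g\big]\le\frac{c\lambda}{2},\qquad
\|\nabla\omega\|_2\le\frac{\rho\lambda}{\pi\sigma}\|\nabla T\|_2.
\end{equation}
If $g=f(T)$, then $T\in C^2(\overline D_a)$ and $0\le T\le1$.
\end{lemma}
{\bf Proof.} Let $V$ be the space of $H^1$ functions that vanish at $x=-a$.
The weak form of the problem for $T$ is that $T-1\in V$ and, for all
$\varphi\in V$,
\[
B(T,\varphi):=\int_{D_a}\big[\nabla T\cdot\nabla\varphi
+(\vu\cdot\nabla T-cT_x)\varphi\big]+c\int_{x=a}T\varphi\,dz
=\int_{D_a}g\varphi.
\]
Since $\vu$ is incompressible and tangent to the boundary,
\[
B(\varphi,\varphi)=\|\nabla\varphi\|_2^2+\frac c2\int_{x=a}\varphi^2dz
\qquad\hbox{for }\varphi\in V.
\]
The Lax-Milgram lemma gives a unique $T$, and $T\in H^2$ by elliptic regularity.
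The choice $\varphi=T-1$ yields
\[
\int_{D_a}\big[|\nabla T|^2+(1-T)g\big]
=\frac c2\int_{x=a}(1-T^2)\,dz\le\frac{c\lambda}2.
\]
The transport terms in the equation for $\omega$ are antisymmetric on $H_0^1$.
Hence it too has a unique solution, and
$\sigma\|\nabla\omega\|_2^2\le\rho\|\nabla T\|_2\|\omega\|_2$. As
$\|\omega\|_2\le(\lambda/\pi)\|\nabla\omega\|_2$, this proves (\ref{energy}).

Now let $g=f(T)$. Then $g$ and $\vu$ are H\"older continuous, so
$T\in C^2(\overline D_a)$. Take $\varphi=(T-1)_+-(-T)_+\in V$. We have
$f(T)\varphi=0$ and $T\varphi\ge\varphi^2$, and $\nabla T=\nabla\varphi$
wherever $\varphi\ne0$. Thus $0=B(T,\varphi)\ge B(\varphi,\varphi)$, and
$\varphi=0$.~$\Box$

\medskip
For a solution of (\ref{finite})--(\ref{closure}) with $0\le T\le1$ we have
$0\le c\le K$ and $(1-T)g\ge0$. The two lemmas therefore give
\begin{equation}\label{sqrt}
\|\nabla T\|_2+\|\psi\|_{H^3}+\|\vu\|_\infty\le A\sqrt c\le A\sqrt K,
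\end{equation}
where $A$ depends only on $\lambda$, $\sigma$ and $\rho$. We now fix $K$ so
large that
\begin{equation}\label{K}
K\theta_0>1+M+A\sqrt K,\qquad M:=\sup_{s>0}\frac{f(s)}{s}.
\end{equation}

\begin{lemma}\label{lem-speed}
Every solution of (\ref{finite})--(\ref{closure}) with $0\le T\le1$ satisfies
(\ref{bounds}) and (i)--(iii).
\end{lemma}
{\bf Proof.} Suppose that $\max_{x\ge0}T\ge\theta_0$. Then
$c\ge K\theta_0>1+M+\|v\|_\infty$, by (\ref{sqrt}) and (\ref{K}). The function
$W=e^{x+a}T$ equals $1$ at $x=-a$ and satisfies
\[
-\Delta W+(2-c)W_x+\vu\cdot\nabla W+(c-v-1-M)W\le0,\qquad
W_x=(1-c)W\ \hbox{ at }x=a.
\]
It has no positive maximum in the interior, since $c-v-1-M>0$, and none at
$x=a$, since $c>1$. Hence $W\le1$, and $T\le e^{-a}<\theta_0$ for $x\ge0$. This
contradiction shows that $T<\theta_0$, and so $f(T)=0$, for $x\ge0$.

Let $G(s)=\int_0^s\sqrt{(1-r)f(r)}\,dr$. On each horizontal line $G(T)$ goes
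from $G(1)$ at $x=-a$ to $0$ at $x=0$. By (\ref{energy}),
\[
\frac{c\lambda}2\ge\int_{D_a}\big[T_x^2+(1-T)f(T)\big]
\ge2\int_{D_a}|\partial_xG(T)|\ge2\lambda G(1).
\]
Thus $c\ge c_*$, which together with (\ref{sqrt}) gives (\ref{bounds}).

By the weak maximum principle, the maximum $c/K>0$ of $T$ over $0\le x\le a$ is
attained at $x=0$ or at $x=a$. The second case is impossible, because at such a
point $T_x=-cT<0$. This proves (i). Next, $f\ge0$, so the minimum of $T$ over
$-a\le x\le x_0$ is attained at one of the two ends. Since $T\le1=T(-a,\cdot)$,
it is attained at $x=x_0$, and this is (ii). Finally, write the equation for $T$
as
\[
-\partial_x\big[T_x+(c-v)T\big]-\partial_z\big[T_z-wT\big]=f(T)
\]
and integrate over $(x,a)\times(0,\lambda)$. The first bracket vanishes at
$x=a$, the second vanishes on the walls, and $f(T)=0$ to the right of the
origin. We obtain (iii).~$\Box$

\medskip\noindent
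{\bf Step 2. The fixed point argument.} In this step $a$ is fixed. Given
$(S,\zeta)\in H^2\times H_0^1$, let $\Phi(S,\zeta)=(T,\omega)$ be the solution
of (\ref{finite}) with
\[
g=f(S),\qquad \vu=\vu[\zeta],\qquad c=K\min\Big\{1,\max_{x\ge0}|S|\Big\}.
\]
By (\ref{energy}) and the Poincar\'e inequality in $V$, we have
$\|\nabla T\|_2^2\le K\lambda/2+C_a\|f\|_\infty\|\nabla T\|_2$. Hence
$\|T\|_{H^1}+\|\nabla\omega\|_2\le R_1$, with $R_1$ independent of $(S,\zeta)$.
If $\|\nabla\zeta\|_2\le R_1$, then Lemma \ref{lem-flow} bounds
$\|\vu\|_\infty$, and the elliptic $H^2$ estimate gives $\|T\|_{H^2}\le R_2$,
with $R_2$ again independent of $(S,\zeta)$. Therefore $\Phi$ maps the set
\[
X=\big\{(S,\zeta)\in H^2\times H_0^1:\ \|S\|_{H^2}\le R_2,\
\|\nabla\zeta\|_2\le R_1\big\}
\]
into itself. This set is convex, and it is compact in $L^2\times L^2$.

To check continuity, let $(S_n,\zeta_n)\in X$ converge to $(S,\zeta)$ in
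$L^2\times L^2$. Then $S_n\to S$ and $\vu[\zeta_n]\to\vu[\zeta]$ weakly in $H^2$,
hence uniformly, and so the speeds and the sources converge as well. Every weak
limit point of $\Phi(S_n,\zeta_n)$ in $H^2\times H_0^1$ thus solves the linear
problem for $(S,\zeta)$, and by uniqueness it is $\Phi(S,\zeta)$.

By Schauder's theorem \cite[Theorem 11.1]{GT}, a continuous map of a non-empty
compact convex subset of a Banach space into itself has a fixed point. At a
fixed point of $\Phi$, Lemma \ref{lem-linear} gives $T\in C^2(\overline D_a)$ and
$0\le T\le1$. Hence (\ref{closure}) holds, and Lemma \ref{lem-speed} yields
Proposition \ref{prop}.~$\Box$

\section{Passage to the infinite strip}\label{sec:limit}

Let $(c_a,T_a,\psi_a)$ be given by Proposition \ref{prop}. By (\ref{bounds}),
the coefficients of the equation for $T_a$ are bounded in $C^{0,\alpha}$,
uniformly in $a$, for each $\alpha\in(0,1)$. Since $0\le T_a\le1$ and $f$ is
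Lipschitz, the interior $W^{2,p}$ and Schauder estimates on $Z_a$ bound $T_a$ in
$C^{2,\alpha}(\overline D_{a-1})$. Along a sequence $a\to\infty$ we therefore
have $c_a\to c\ge c_*$ and, on each bounded rectangle, $T_a\to T$ in $C^2$ and
$\psi_a\to\psi$ in $C^1$ and weakly in $H^3$. The limits satisfy
\[
0\le T\le1,\qquad T\in C^{2,\alpha}(\overline D),\qquad \nabla T\in L^2(D),
\qquad \psi\in H^3(D),
\]
and they inherit the properties (i)--(iii). Set $\vu=(-\psi_z,\psi_x)$ and
$\omega=\Delta\psi$. Then $T$ solves the first equation in (\ref{system}),
we have $T_z=\psi=\omega=0$ on the walls, and
\begin{equation}\label{vort}
-c\omega_x+\vu\cdot\nabla\omega-\sigma\Delta\omega=\rho(e_2T_x-e_1T_z)
\end{equation}
holds weakly in $D$. Local estimates for the Dirichlet problem, which are
uniform in $x$, give $\omega\in C^{2,\alpha}(\overline D)$ and then
$\psi\in C^{4,\alpha}(\overline D)$. By (\ref{vort}), the field
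$\rho T\hat\ve+c\vu_x-\vu\cdot\nabla\vu+\sigma\Delta\vu$ has zero curl, so it is
the gradient of a function $p$. Thus (\ref{system}), (\ref{walls}),
(\ref{cstar}) and the regularity claims of Theorem \ref{thm-main} hold. The next
three lemmas establish the other claims.

\begin{lemma}\label{lem-limits}
The limits (\ref{ends}) hold with $T_-\in(0,\theta_0]\cup\{1\}$, and
$f(T)\not\equiv0$.
\end{lemma}
{\bf Proof.} The functions $\nabla T$, $\vu$ and $\omega$ are uniformly
continuous and square integrable, so they tend to zero as $|x|\to\infty$,
uniformly in $z$. In particular the oscillation of $T$ over a cross-section tends
to zero, and (\ref{flux}) becomes
\[
c\lambda\,T(x,z)=\int_x^0\!\!\int_0^\lambda f(T)+o(1)
\qquad\hbox{as }|x|\to\infty.
\]
The integral vanishes for $x\ge0$, so $T\to0$ as $x\to+\infty$. It is monotone
in $x$ and $T$ is bounded, so $T$ tends to a constant $T_-$ as $x\to-\infty$,
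with
\[
c\lambda\,T_-=\int_Df(T).
\]
As this integral is finite, $f(T_-)=0$. If it were zero, then $T$ would solve a
homogeneous equation and vanish at both ends. The maximum principle would give
$T\equiv0$, contrary to (i). Hence $f(T)\not\equiv0$ and $T_->0$.~$\Box$

\begin{lemma}\label{lem-nonplanar}
Neither $\vu$ nor $T_z$ vanishes identically.
\end{lemma}
{\bf Proof.} If $\vu\equiv0$, then $e_2T_x=e_1T_z$ by (\ref{vort}). Since
$e_2\ne0$ and $T_z=0$ on the walls, $T$ is constant along each wall. This
contradicts $T_->0$.

Suppose that $T=T(x)$. Since $\int_0^\lambda v\,dz=0$, the identity
(\ref{flux}) gives $T'=-cT$ for $x\ge0$, so $T=(c/K)e^{-cx}$ there. The equation
for $T$ then reduces to $vT'=0$ for $x>0$. Hence $v$, $\psi$ and $\omega$ vanish
for $x>0$, and (\ref{vort}) gives $\rho e_2T'=0$, which is false.~$\Box$

\begin{lemma}\label{lem-left}
If (\ref{small}) holds, then $T_-=1$.
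\end{lemma}
{\bf Proof.} Otherwise $T_-\le\theta_0$, and $h=(T-\theta_0)_+$ tends to zero at
both ends. By (ii) we have $\min_zT(x,z)\le T_-$, so $h$ vanishes at some point
of each cross-section. On either side of that point we use the Poincar\'e
inequality for functions that vanish at one end of an interval of length at most
$\lambda$. This gives
\[
\frac{\pi^2}{4\lambda^2}\int_0^\lambda h^2dz\le\int_0^\lambda h_z^2\,dz.
\]
Multiply the equation for $T$ by $h$ and integrate over $D_R$. The boundary terms
are the values of $\int_0^\lambda[hT_x+(c-v)h^2/2]\,dz$ at $x=\pm R$, and they
tend to zero as $R\to\infty$. Therefore
\[
\int_D|\nabla h|^2=\int_Df(T)h\le\frac{\pi^2}{4\lambda^2}\int_Dh^2
\le\int_Dh_z^2<\infty.
\]
It follows that $h_x\equiv0$, and so $h\equiv0$. Then $f(T)\equiv0$, contrary to
Lemma \ref{lem-limits}.~$\Box$

\medskip
All assertions of Theorem \ref{thm-main} are now proved.

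\end{document}
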